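\documentclass[reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pp}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bJ}{\bar J}
\newcommand{\pa}{\partial}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\title{Onsager's conjecture for force-free electrodynamics}
\author{Claude}
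\date{Autonomous unpublished manuscript}

\begin{abstract}
We study force-free electrodynamics on the three-dimensional torus, in the conservative form that evolves magnetic flux and field momentum. We prove that $\frac13$ is the critical H\"older exponent for the conservation of electromagnetic energy. Weak solutions of class $C^\beta$ conserve energy if $\beta>\frac13$. For every $\beta<\frac13$ there are $C^\beta$ solutions, arbitrarily close to a uniform magnetic field, whose energy follows a prescribed profile. Energy can therefore be lost while $E\cdot B=0$ and $|E|<|B|$ hold at every point. For $\beta<3-2\sqrt2$ we also construct infinitely many solutions with a common past which satisfy the local energy equality, or which dissipate energy everywhere at a constant rate. The constructions use convex integration.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Force-free electrodynamics describes a perfectly conducting plasma whose inertia is negligible compared with that of the electromagnetic field. It is the standard model for the magnetospheres of neutron stars and black holes \cite{BZ77,GJ14}. On $\T^3=(\R/2\pi\Z)^3$, its conservative form \cite{Kom02,McK06} is
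\begin{equation}\label{FFE}
\left\{
\begin{aligned}
&\pa_tB+\nabla\times E=0,\qquad \nabla\cdot B=0,\\
&\pa_t(E\times B)+\nabla\cdot\Sigma(E,B)=0,\\
&E\cdot B=0,\qquad |E|<|B|.
\end{aligned}
\right.
\end{equation}
Here $E$ and $B$ are the electric and magnetic fields, and
$\Sigma(E,B)=\frac12(|E|^2+|B|^2)\Id-E\otimes E-B\otimes B$ is the stress. The second line says that the Lorentz force vanishes. The two conditions in the last line are called degeneracy and magnetic dominance.

By a \emph{weak solution} we mean a continuous pair $(E,B)$ that satisfies the first two lines in distributions and the last line at every point. All H\"older classes below refer to space and time jointly. Smooth solutions satisfy the additional law
\begin{equation}\label{Poynting}
\pa_t\frac{|E|^2+|B|^2}{2}+\nabla\cdot(E\times B)=0 .
\end{equation}

The smooth Cauchy problem is treated in \cite{PM13,CR16}. Thompson and Blaes \cite{TB98} developed a theory of turbulent cascades for this system. Simulations lose energy at a rate that persists under grid refinement \cite{ZE16,LZB19}, and Zrake and East \cite{ZE16} found a spectrum consistent with Kolmogorov's law. Some of the loss comes from reducing $E$ by hand where magnetic dominance fails. Li, Zrake and Beloborodov \cite{LZB19} separated this channel from a loss that they attribute to the cascade itself. This raises Onsager's question \cite{Ons49} for \eqref{FFE}: can an exact solution lose energy, and at what regularity does this become impossible?

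For the incompressible Euler equations the threshold is $\frac13$. Conservation above it was proved by Constantin, E and Titi \cite{CET94}. Building on the work of De Lellis and Sz\'ekelyhidi \cite{DS13}, Isett \cite{Ise18} proved failure below it, and the energy profile was prescribed in \cite{BDSV19}. The planar case is due to Giri and Radu \cite{GR24}, with energy profiles obtained by Du, Li and Ye \cite{DLY25}. Solutions obeying the local energy inequality were constructed below the exponent $\frac17$ by De Lellis and Kwon \cite{DK22}. This was extended to compressible flow by Giri and Kwon \cite{GK22} and to the Euler--Maxwell system by Mao and Qu \cite{MQ23}.

The closest results concern ideal incompressible magnetohydrodynamics and gas dynamics. For the former, Miao, Nie and Ye \cite{MNY25} reached every exponent below $\frac13$ with fields that are invariant in one direction, and Giardi and Sz\'ekelyhidi \cite{GS26} did so with nonzero magnetic helicity. Mao and Qu \cite{MQ26} reached the same range for the three-dimensional compressible Euler equations. These results do not apply to \eqref{FFE}, which has no free pressure and no hydrodynamic solutions with $B=0$. To our knowledge, no continuous solution of \eqref{FFE} violating \eqref{Poynting} was previously known.

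\subsection{Main results}
The first two theorems identify the critical exponent.

\begin{thm}\label{thm1}
Let $\beta>\frac13$. Every weak solution of \eqref{FFE} of class $C^\beta_{\rm loc}$ satisfies \eqref{Poynting} in distributions.
\end{thm}

\begin{thm}\label{thm2}
Let $0<\beta<\frac13$, and let $e:\R\to(0,\infty)$ be smooth and $2\pi$-periodic. For every sufficiently small $\bar\delta>0$ there is a weak solution $(E,B)\in C^\beta(\R\times\T^3)$ of \eqref{FFE} such that
\[
\frac1{(2\pi)^3}\int_{\T^3}\frac{|E|^2+|B|^2}{2}\,dx=\frac12+\bar\delta\,e(t)\qquad\text{for all }t\in\R .
\]
As $\bar\delta\to0$, these solutions converge in $C^\beta$ to the uniform field $(0,\be_3)$.
\end{thm}

For example, $e(t)=2+\cos t$ gives a solution whose energy strictly decreases on $[0,\pi]$. At a lower exponent we can also prescribe the local balance.

\begin{thm}\label{thm3}
Let $0<\beta<3-2\sqrt2$. There is $d_0>0$ with the following property. For every $d\in[0,d_0]$, there are infinitely many weak solutions $(E,B)\in C^\beta([-1,1]\times\T^3)$ of \eqref{FFE} which coincide for $t\le0$ and satisfy
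\[
\pa_t\frac{|E|^2+|B|^2}{2}+\nabla\cdot(E\times B)=-d .
\]
\end{thm}

For $d=0$ the whole stress-energy tensor is divergence free, so uniqueness also fails in the Lorentz covariant weak formulation. The solutions in Theorems \ref{thm2} and \ref{thm3} are independent of $x_3$ and have straight field lines. We make no claim about the endpoint $\beta=\frac13$, about the sign of the local energy defect in Theorem \ref{thm2}, or about the optimality of the exponent in Theorem \ref{thm3}.

Most of the paper is devoted to Theorem \ref{thm2}. The building blocks are shear waves with wave vector orthogonal to $B$. We derive them from an electromagnetic potential so that Faraday's law holds exactly, as is done for the Maxwell equations in \cite{MQ23}. There are two main obstacles.

First, the mean transverse stress of a shear wave is trace free in the rest frame of the plasma, so it cannot cancel an error of pressure type. We let the wave stress and a small linear change of the field act together. The resulting system is underdetermined and elliptic in space-time, and it can be solved without loss of derivatives. The same solve fixes the energy.

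Second, shear waves of different directions must have disjoint supports. Cheskidov and Luo \cite{CL22} introduced cutoffs that oscillate in time, together with a compensating corrector. Giri and Radu \cite{GR24} used such cutoffs to separate directions, obtained the corrector from the linearized equations, and transported the waves by the corrected flow. We follow this plan, but a cutoff that depends on time alone would resonate with light waves. Our cutoffs therefore also oscillate in Lagrangian coordinates. Their phases are noncharacteristic, and the corrector is given by a finite expansion. Oscillation in both space and time is also used in \cite{DLY25}, there to control the energy.

The expansion requires many material derivatives, as in \cite{BMNV,GS26}. We propagate all of them in a Gevrey class, so no mollification is needed.

\subsection{Organization of the paper}
Section \ref{sec:scheme} states the inductive proposition, and Section \ref{sec:calculus} gives the rules used in the estimates. The perturbation is built in Section \ref{sec:pert}. The new errors are defined in Section \ref{sec:errors} and estimated in Section \ref{sec:est}. Section \ref{sec:close} closes the induction, and Section \ref{sec:thms} proves the three theorems. The appendix proves the lemmas of Section \ref{sec:calculus}.

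\section{Induction scheme}\label{sec:scheme}

\subsection{Planar fields}
We look for solutions of the form
\begin{equation}\label{ansatz}
B=(0,0,b),\qquad E=(-m_2,m_1,0),
\end{equation}
where $J=(b,m)\in\R\times\R^2$ depends on $x=(t,x')\in\M:=\T\times\T^2$. Components are numbered $0,1,2$. The symbols $\pa$, $\Div$, $\curl$, $\cdot$ and $\times$ denote the Euclidean operations in these three space-time variables, and $\nabla=(\pa_1,\pa_2)$. We write $\Pi$ for the average over $x'\in\T^2$.

Let $g=\operatorname{diag}(-1,1,1)$ and $\langle J,y\rangle=gJ\cdot y$, and put
\[
T(J)=J\otimes J-\tfrac12\langle J,J\rangle g,\qquad
T'(J)y=J\otimes y+y\otimes J-\langle J,y\rangle g .
\]
Thus $T(J+y)=T(J)+T'(J)y+T(y)$. We denote the columns of a matrix $A$ by $A^0,A^1,A^2$. We write $A\simeq\tilde A$ if $\Div A^i=\Div\tilde A^i$ for $i=1,2$.

For the fields \eqref{ansatz} one has $E\cdot B=0$ and $E\times B=(bm,0)$. Moreover $\Sigma_{ij}=T^{ij}(J)$ and $\Sigma_{i3}=0$ for $i,j\in\{1,2\}$. Hence \eqref{FFE} holds as soon as
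\[
\Div J=0,\qquad T(J)\simeq0,\qquad |m|<b .
\]
The energy density is $T^{00}(J)$, and the left side of \eqref{Poynting} is $\Div T^0(J)$. The uniform field is $J_*=(1,0,0)$. If $\Div J=\Div y=0$, then
\begin{equation}\label{lin}
\Div(T'(J)y)^i=J\cdot\pa y^i+y\cdot\pa J^i-\pa_i\langle J,y\rangle,\qquad i=1,2 .
\end{equation}

\begin{df}
A \emph{force-free Reynolds flow} is a pair of smooth fields $J:\M\to\R^3$ and $R:\M\to\R^{3\times3}$ with $\Div J=0$ and $T(J)\simeq R$. The column $R^0$ plays no role and is taken to be zero.
\end{df}

\subsection{Norms}
An \emph{alphabet} is a finite family of smooth vector fields, called letters. For a word $w$ of length $|w|$, let $X_w$ be the corresponding composition of letters. For $r>0$ set
\[
\|f\|_r=\sum_{N\ge0}\frac{r^N}{(N!)^2}\max_{|w|=N}\sup|X_wf| .
\]
Given $D=\pa_t+v\cdot\nabla$ and $\bar\lambda,\bar\nu\ge1$, we use the alphabet
\[
\cX(D,\bar\lambda,\bar\nu)=\{\bar\lambda^{-1}\pa_t,\ \bar\lambda^{-1}\pa_1,\ \bar\lambda^{-1}\pa_2,\ \bar\nu^{-1}D\}.
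\]

\subsection{The inductive proposition}
Fix $\beta\in(\frac14,\frac13)$ and $p\in(1,\frac1{3\beta})$. Put $\varepsilon=\frac13(p-1)(\frac13-\beta p)$ and $\alpha=\varepsilon/2$. For a large real number $\lambda_0$, let
\[
\lambda_q=\lambda_0^{p^q},\qquad \delta_q=\lambda_q^{-2\beta},\qquad \nu_q=\lambda_q^{1-\beta},\qquad \Lambda_q=\lambda_q^{\varepsilon}.
\]
Let $e$ be as in Theorem \ref{thm2}, and let $e_q$ be its Fourier partial sum over the modes $|n|\le\nu_q$.

For a flow $(J_q,R_q)$ with $J_q=(b_q,m_q)$, put $D_q=\pa_t+(m_q/b_q)\cdot\nabla$. Let $\|\cdot\|_{(q)}$ be the norm with $r=1$ in the alphabet $\cX(D_q,\lambda_q,\nu_q)$. The inductive estimates are
\begin{gather}
\|J_q-J_*\|_{(q)}\le1,\qquad \|\pa J_q\|_{(q)}\le\nu_q,\label{I1}\\
\|R_q\|_{(q)}\le\frac{\delta_{q+1}}{\Lambda_q},\qquad
\Big\|\Pi T^{00}(J_q)-\frac12-(\delta_1-\delta_{q+1})e_q\Big\|_{(q)}\le\frac{\delta_{q+1}}{\Lambda_q}.\label{I2}
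\end{gather}

\begin{pp}[Inductive proposition]\label{prop:main}
There are $\varepsilon_0\in(0,\frac14)$ and $M>0$, depending only on $\beta,p,e$, such that the following holds for all sufficiently large $\lambda_0$ and all $q\ge0$. Suppose that a force-free Reynolds flow $(J_q,R_q)$ satisfies \eqref{I1}, \eqref{I2} and $\|J_q-J_*\|_{C^\alpha}\le\varepsilon_0$. Then there is a force-free Reynolds flow $(J_{q+1},R_{q+1})$ which satisfies \eqref{I1} and \eqref{I2} at level $q+1$, and
\begin{equation}\label{increment}
\|J_{q+1}-J_q\|_{C^0}+\lambda_{q+1}^{-1}\|J_{q+1}-J_q\|_{C^1}\le M\delta_{q+1}^{1/2}.
\end{equation}
\end{pp}

\section{Adapted derivative estimates}\label{sec:calculus}

\subsection{Rules of calculus}
Constants never depend on $q$ or $\lambda_0$. We write $f=O(A)$ \emph{in a given alphabet} if
\[
\sup|X_wf|\le C^{|w|+1}(|w|!)^2A\qquad\text{for every word }w .
\]
Equivalently, $\|f\|_r\le CA$ for some constants $r,C>0$. The same notation is used on open subsets. A function $F$ is called \emph{Gevrey} on a set if its derivatives of order $k$ are bounded there by $C^{k+1}(k!)^2$. Analytic functions are Gevrey on compact sets, and there are Gevrey cutoff functions.

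\begin{lm}\label{lm:rules}
The following hold in any alphabet.
\begin{enumerate}
\item[(a)] If $f=O(A)$ and $f'=O(A')$, then $ff'=O(AA')$, and $Xf=O(A)$ for every letter $X$.
\item[(b)] If $Xf=O(1)$ for every letter $X$ and $F$ is Gevrey on the range of $f$, then $F(f)=O(1)$.
\item[(c)] Suppose that the letters of a second alphabet are linear combinations of those of the first, with coefficients that are $O(1)$ in the first. Then $f=O(A)$ in the first alphabet implies $f=O(A)$ in the second.
\item[(d)] Adjoin variables $\theta\in\T^2$ and letters $\pa_{\theta_1},\pa_{\theta_2}$. Suppose that $\sum_{n\ne0}f_n(x)e^{in\cdot\theta}=O(A)$, and that $a_n(x)=O(|n|^c)$ near $\supp f_n$, uniformly in $n$, for a fixed integer $c$. Then $\sum_{n\neq0} a_nf_ne^{in\cdot\theta}=O(A)$.
\end{enumerate}
\end{lm}

Let $\Delta$ be the Euclidean Laplacian on $\M$, and let $\Pi_0$ be the average over $\M$. Define
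\[
H=\pa\Delta^{-1}(1-\Pi_0),\qquad P=H\Div .
\]
Let $|f|_r$ be defined like $\|f\|_r$, with the $C^\alpha(\M)$ norm in place of the supremum.

\begin{lm}\label{lm:op}
In the alphabet $\cX(D,\bar\lambda,\bar\nu)$, the norm $|\cdot|_r$ defines a Banach algebra. If $f=O(A)$, then $|f|_r\le C\bar\lambda^\alpha A$ for all $r$ below some positive constant.

Suppose also that $\pa v=O(\bar\nu\bar\lambda^{-\alpha})$. Then there is a constant $r_0>0$ such that, for $r\le r_0$, the operators $P,H,\Pi$ are bounded for $|\cdot|_r$ by a number depending only on $\alpha$. In particular, they map $O(A)$ to $O(\bar\lambda^\alpha A)$.
\end{lm}

\subsection{Parameters of one step}
Until the end of Section \ref{sec:close} we assume the hypotheses of Proposition \ref{prop:main}, and we take $\lambda_0$ large whenever needed. We drop the index $q$ from $J,b,m,R,D,\lambda,\nu,\Lambda$. We put $v=m/b$, $\delta=\delta_{q+1}$ and $\Gamma=\lambda_{q+1}/\lambda$, and define
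\[
\sigma=\lceil\Lambda\lambda\rceil,\quad \kappa=\lceil\lambda_{q+1}/\Lambda\rceil,\quad
\mu=\delta^{1/2}\lambda\Gamma^{1/3},\quad \tilde\nu=\delta^{1/2}\kappa,\quad
\eta=\frac{\sigma\delta}{\mu},\quad \gamma=\Lambda^2\Gamma^{-2/3}.
\]
We have $\Lambda^3=\Gamma^{1/3-\beta p}$ and $\mu=\nu\Gamma^{1/3-\beta}$. Since $p<\frac43$, we also have $p-1<\beta p$, so $\delta^{1/2}\le\Gamma^{-1}$. It follows that
\begin{equation}\label{par}
\begin{gathered}
\Lambda^3\nu\le\mu\le\lambda,\qquad \mu\lesssim\gamma\tilde\nu,\qquad \sigma\lesssim\gamma\kappa,\qquad \sigma\eta\lesssim\gamma\mu,\qquad \eta^2\lesssim\gamma\delta,\\
\lambda^{-1}\le\delta\le\eta\le\delta^{1/2}\le\gamma\le\Lambda^{-1},\qquad \kappa\le\lambda^2,\qquad \kappa^\alpha\le\Lambda,\\
\delta_{q+2}=\Lambda^4\gamma\delta\le\delta/\Lambda,\qquad \Lambda_{q+1}\le\Lambda^2 .
\end{gathered}
\end{equation}
The aim is to produce a new error of size $\gamma\delta$.

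We use three alphabets,
\[
\cX_1=\cX(D,\lambda,\Lambda\nu),\qquad \cX_2=\cX(D,\sigma,\mu),\qquad \cX_3=\cX(D,\kappa,\tilde\nu).
\]
An estimate in one of them also holds in the later ones. By \eqref{I1} and Lemma \ref{lm:rules},
\begin{equation}\label{basic}
J,\ 1/b,\ v=O(1),\qquad \pa J,\ \pa v=O(\nu)
\end{equation}
in $\cX(D,\lambda,\nu)$, and hence in all three. In particular, Lemma \ref{lm:op} applies in each of $\cX_1,\cX_2,\cX_3$, with a loss of at most $\Lambda$.

\section{Construction of the perturbation}\label{sec:pert}

\subsection{Geometric decomposition}
Let $\mathcal F=\{(0,1),(2,1),(2,-1)\}$ and $\zeta^\perp=(-\zeta_2,\zeta_1)$. The matrices $\zeta^\perp\otimes\zeta^\perp$, $\zeta\in\mathcal F$, form a basis of the symmetric $2\times2$ matrices. In this basis $\Id$ has coordinates $\frac34,\frac18,\frac18$. Hence there is $c_0\in(0,\frac18)$ with the following property. If $Z$ is symmetric, $|Z-\Id|\le2c_0$, and $|w_\zeta-\zeta^\perp|\le c_0$ for all $\zeta$, then
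\begin{equation}\label{geom}
Z=\sum_{\zeta\in\mathcal F}c_\zeta\, w_\zeta\otimes w_\zeta,
\end{equation}
where the $c_\zeta\ge c_0$ are analytic functions of $Z$ and the three vectors.

Let $Q_v$ be the linear map on symmetric $2\times2$ matrices determined by
\[
Q_v(w\otimes w)=T\big((v\cdot w,w)\big),\qquad w\in\R^2 .
\]
The vectors $(v\cdot w,w)$ are exactly the vectors $\xi$ with $\langle J,\xi\rangle=0$. The coefficients of $Q_v$ are polynomials in $v$.

\subsection{The elliptic correction}
The energy to be added is
\[
\mathfrak r(t)=\tfrac12+(\delta_1-\delta_{q+2})e_q-\Pi T^{00}(J)=\delta e_q+O(\delta/\Lambda).
\]

\begin{pp}\label{prop:ell}
If $\varepsilon_0$ is small enough, there are a divergence-free field $y_0$, a trace-free symmetric $2\times2$ field $S$, and a function $\rho(t)$, all $O(\delta)$ in $\cX_1$, such that
\begin{equation}\label{ell}
T'(J)y_0+Q_v(\rho\Id+S)\simeq-R,\qquad \Pi\big(T'(J)y_0+Q_v(\rho\Id+S)\big)^{00}=\mathfrak r .
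\end{equation}
Moreover $|S|+|\rho-\delta e|\le c_0\delta\min e$ at every point.
\end{pp}

\begin{proof}
For $U=(y_0,S,\rho)$ put $L_JU=T'(J)y_0+Q_v(\rho\Id+S)$. Writing $y_0=(y_0^0,y_0')$, we have
\[
L_{J_*}U=\begin{pmatrix}y_0^0+\rho&(y_0')^{\top}\\ y_0'&y_0^0\Id+S\end{pmatrix}.
\]
We first solve the problem with constant coefficients. Let $\Delta'=\pa_1^2+\pa_2^2$. Given a matrix field $A$, set
\[
F=\Delta^{-2}(\Div A^1,\Div A^2),\qquad F_1=\pa_t^2F+\nabla\nabla\cdot F,\qquad F_2=(2\pa_t^2+\Delta')F+\nabla\nabla\cdot F,
\]
and define $\cL A=(y_0,S)$ by
\[
y_0=(-\nabla\cdot F_1,\ \pa_tF_1),\qquad S=\nabla F_2+(\nabla F_2)^\top-(\nabla\cdot F_2)\Id .
\]
Then $\Div y_0=0$ and $\Pi y_0^0=0$, and $S$ is symmetric and trace free. Also
\[
\pa_ty_0'+\nabla y_0^0+\nabla\cdot S=\pa_t^2F_1-\nabla\nabla\cdot F_1+\Delta'F_2=\Delta^2F .
\]
Thus $L_{J_*}(\cL A,\rho)\simeq A$ and $\Pi(L_{J_*}(\cL A,\rho))^{00}=\rho$ for every function $\rho(t)$. Each entry of $\cL$ is a combination of operators $\pa^4\Delta^{-2}$, and these are products of two entries of $P$. By Lemma \ref{lm:op}, $\cL$ is bounded for $|\cdot|_r$ by a number depending only on $\alpha$.

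Now let $\cN=L_J-L_{J_*}$. Any solution of
\begin{equation}\label{fix}
U=\big(-\cL(R+\cN U),\ \mathfrak r-\Pi(\cN U)^{00}\big)
\end{equation}
solves \eqref{ell}. By \eqref{par} and \eqref{basic}, $XJ=O(\Lambda^{-1})$ for every letter $X$ of $\cX_1$. Since $\lambda^\alpha=\Lambda^{1/2}$, there is a constant $r\in(0,1)$ for which
\[
|J-J_*|_r\le\varepsilon_0+C\Lambda^{-1/2}\le2\varepsilon_0,\qquad |R|_r+|\mathfrak r-\delta e_q|_r\le C\delta\Lambda^{-1/2}.
\]
In addition, $|e_q|_r$ is at most an absolute multiple of $\sum_n(1+|n|)|\hat e_n|$.

The coefficients of $\cN$ are polynomials in $J-J_*$ and $v$ without constant term. Expanding $1/b$ in a geometric series, we see that the norm of $\cN$ is at most an absolute multiple of $\varepsilon_0$. So for small $\varepsilon_0$ the right side of \eqref{fix} is a contraction. Its fixed point satisfies
\[
|U-(0,0,\delta e_q)|_r\le\delta\big(C_1\varepsilon_0+C\Lambda^{-1/2}\big),
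\]
where $C_1$ depends only on $\alpha$ and $e$. Finally, $\sup|e_q-e|$ tends to zero as $\lambda_0\to\infty$, uniformly in $q$. We conclude by choosing first $\varepsilon_0$ and then $\lambda_0$.
\end{proof}

\subsection{Cutoffs and backward flow}
Let $\tau=\pi/\lceil\Lambda\nu\rceil$ and $t_k=k\tau$. There is an even number of nodes $t_k$ on the time circle. Fix a nonnegative Gevrey function $\chi$ supported in $[-\frac34,\frac34]$ with $\sum_k\chi^2(\cdot-k)=1$. For $s=1,2$ put
\[
\chi_s(t)=\sum_{k\equiv s\ (2)}\chi(t/\tau-k),\qquad \Omega_s=\bigcup_{k\equiv s\ (2)}\{|t-t_k|<\tau\}.
\]
Then $\chi_1^2+\chi_2^2=1$ and $\supp\chi_s\subset\Omega_s$, and $\chi_s=O(1)$ in $\cX_1$.

Fix an integer $K\ge20/\varepsilon$. On the component $|t-t_k|<\tau$ of $\Omega_s$, we replace the backward flow of $v$ by its Taylor polynomial
\[
\Phi_s=x'+\sum_{j=1}^K\frac{(t_k-t)^j}{j!}D^{j-1}v .
\]
The sum for $D\Phi_s$ telescopes to $(t_k-t)^KD^Kv/K!$. From $[\pa_i,D]=\pa_iv\cdot\nabla$ and \eqref{basic}, induction gives $\nabla D^{j-1}v=O(\nu^j)$. Therefore, in $\cX_1$,
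\begin{equation}\label{Phi}
D\Phi_s=O(\lambda^{-20}),\qquad \nabla\Phi_s=\Id+O(\Lambda^{-1}),\qquad \pa\Phi_s=O(1).
\end{equation}

\subsection{Choice of the weights}
The waves are indexed by the six pairs $I=(s,\zeta)\in\{1,2\}\times\mathcal F$. On $\Omega_s$ set
\[
\xi_I=\pa(\zeta\cdot\Phi_s)\times gJ .
\]
Since $\langle J,\xi_I\rangle=0$, we have $\xi_I=(v\cdot w_I,w_I)$ for some $w_I$. By \eqref{Phi}, $|w_I-\zeta^\perp|\le c_0$ once $\varepsilon_0$ is below an absolute constant and $\lambda_0$ is large.

For each $s$, apply \eqref{geom} to $Z=\Id+S/\rho$ and the vectors $w_{(s,\zeta)}$. Call the coefficients $c_I$, and put
\[
a_I=\chi_s(2\rho c_I)^{1/2},\qquad W_I=\tfrac12a_I^2T(\xi_I).
\]
The functions $\rho/\delta$ and $c_I$ are bounded below. So Lemma \ref{lm:rules} gives, in $\cX_1$,
\begin{equation}\label{weights}
a_I=O(\delta^{1/2}),\qquad W_I=O(\delta),\qquad \sum_IW_I=Q_v(\rho\Id+S).
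\end{equation}

\subsection{The oscillatory correction}
A \emph{profile} is a smooth function $f(x,\theta)$, $\theta\in\T^2$, which for each $s$ is independent of $\theta_s$ when $t\notin\supp\chi_s$. It is \emph{oscillatory} if its mean in $\theta$ vanishes. Profiles are always estimated in the alphabet $\cX_1\cup\{\pa_{\theta_1},\pa_{\theta_2}\}$.

Choose six nonzero Gevrey functions $g_I$ with disjoint supports in $(-1,1)$, and define the profiles
\[
G_I(t,\theta)=n_I(t)^{-1/2}g_I\big(\chi_1(t)\cos\theta_1+\chi_2(t)\cos\theta_2\big).
\]
Here $n_I(t)$ is chosen so that $G_I^2$ has mean one in $\theta$. At each time the argument of $g_I$ covers $[-1,1]$. Thus $n_I$ is a positive continuous function of $(\chi_1,\chi_2)$ on a compact arc, and it is bounded below. Consequently $G_I=O(1)$, the $G_I$ have disjoint supports, and
\[
V=\sum_I(G_I^2-1)W_I
\]
is an oscillatory profile of size $O(\delta)$.

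Let $\omega=(1,\sqrt2)$, and let $\Phi_s^s$ be the $s$-th component of $\Phi_s$. On the component $|t-t_k|<\tau$ of $\Omega_s$ define
\[
\Theta_s=\mu\omega_s(t-t_k)+\sigma\Phi_s^s .
\]
For a profile $f$, the function $f^\sharp(x)=f(x,\Theta(x))$ is smooth on $\M$. Indeed, $\sigma$ is an integer, and $f$ does not depend on $\theta_s$ near the times where $\Theta_s$ is undefined. We have
\[
\pa f^\sharp=(\cD f)^\sharp,\qquad \cD=(\cD_t,\cD')=\pa+\sum_s(\pa\Theta_s)\pa_{\theta_s}.
\]
Since $\pa\Theta_s=O(\sigma)$ and $D\Theta_s=O(\mu)$, Lemma \ref{lm:rules}(c) shows that $f=O(A)$ implies $f^\sharp=O(A)$ in $\cX_2$.

\begin{pp}\label{prop:osc}
There are a divergence-free field $y$ on $\M$ and maps $\Psi_s$ on $\Omega_s$, with $\Psi_s-x'$ periodic in $x'$, such that in $\cX_2$
\begin{gather}
y=O(\eta),\qquad \pa(\Psi_s-\Phi_s)=O(\gamma),\qquad (J+y)\cdot\pa\Psi_s=O(\gamma\eta),\label{osc1}\\
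\Div(T'(J)y+V^\sharp)^i=O(\lambda^{-10})\quad(i=1,2),\qquad \Pi(T'(J)y+V^\sharp)^{00}=O(\lambda^{-10}).\label{osc2}
\end{gather}
\end{pp}

\begin{proof}
\emph{Step 1: the profile equations.} For oscillatory profiles $u\in\R^2$ and $\varpi\in\R$, put $Y=(v\cdot u+\varpi/b,\,u)$. Then $\langle J,Y\rangle=-\varpi$. In view of \eqref{lin}, we consider
\[
\cP(u,\varpi)=\big(J\cdot\cD u+Y\cdot\pa m+\cD'\varpi,\ \ \cD\cdot Y\big).
\]
For $n\in\Z^2\setminus\{0\}$ let $k_n=\sum_sn_s\nabla\Phi_s^s$ and $l_n=k_n-(v\cdot k_n)v$. These vectors are defined near the support of the $n$-th Fourier coefficient of any profile. Since $|v|\le\frac13$ and $|n_1^2-2n_2^2|\ge1$, we have
\[
l_n\cdot k_n\ge\tfrac12|n|^2,\qquad |\omega\cdot n|\ge(2|n|)^{-1}.
\]
Define the principal part $\cP_0$ on Fourier coefficients by
\[
\cP_0(u,\varpi)_n=\big(ib\mu(\omega\cdot n)u_n+i\sigma k_n\varpi_n,\ \ i\sigma l_n\cdot u_n\big).
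\]
For oscillatory data $(f,f')$, the equation $\cP_0(u,\varpi)=(f,f')$ is solved by
\[
\varpi_n=\frac{l_n\cdot f_n-b\mu(\omega\cdot n)f_n'/\sigma}{i\sigma\,l_n\cdot k_n},\qquad
u_n=\frac{f_n-i\sigma k_n\varpi_n}{ib\mu\,\omega\cdot n}.
\]
If $f=O(\mu A)$ and $f'=O(\sigma A)$, then Lemma \ref{lm:rules}(d) gives $u=O(A)$ and $\varpi=O(\mu A/\sigma)$. In particular $Y=O(A)$.

Using $\pa_t\Theta_s=D\Theta_s-v\cdot\nabla\Theta_s$, we find that the two components of $(\cP-\cP_0)(u,\varpi)$ are
\begin{align*}
bDu+b\sigma\sum_s(D\Phi_s^s)\pa_{\theta_s}u+Y\cdot\pa m+\nabla\varpi&=O\big((\Lambda\nu+\lambda\mu/\sigma)A\big)=O(\mu A/\Lambda),\\
\Big(\pa_t+\sum_s(D\Theta_s)\pa_{\theta_s}\Big)(v\cdot u)+\nabla\cdot u+\cD_t(\varpi/b)&=O\big((\lambda+\mu)A\big)=O(\sigma A/\Lambda).
\end{align*}
Both are oscillatory profiles. So the residual is of the same type as the data, with $A$ replaced by $A/\Lambda$.

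Start from $f^i=-\cD\cdot V^i$ and $f'=0$, for which $A=\sigma\delta/\mu=\eta$, and correct the residual $K$ times. We obtain an oscillatory profile $Y=O(\eta)$ with
\[
\cP(u,\varpi)=(f,0)+O(\lambda^{-19}).
\]
Set $y=Y^\sharp-H\Div Y^\sharp$. Then $\Div y=0$, and $y-Y^\sharp=O(\lambda^{-18})$ by Lemma \ref{lm:op}. The first estimate in \eqref{osc2} now follows from \eqref{lin}.

\emph{Step 2: spatial averages.} Let $f=O(A)$ be a scalar oscillatory profile. Define $F=O(A)$ by $F_n=-ik_nf_n/|k_n|^2$. Then
\[
f^\sharp=\sigma^{-1}\nabla\cdot(F^\sharp)-\sigma^{-1}(\nabla\cdot F)^\sharp .
\]
The first term has zero spatial average. The second comes from an oscillatory profile of size $O(A/\Lambda)$. After $K$ repetitions, Lemma \ref{lm:op} gives $\Pi f^\sharp=O(\lambda^{-19}A)$. Taking $f=(T'(J)Y+V)^{00}$ proves the second estimate in \eqref{osc2}.

\emph{Step 3: the phases.} On $\Omega_s$ we seek an oscillatory profile $\phi_s$ with $J\cdot\cD\phi_s=-Y\cdot\pa\Phi_s$. The principal part is $b\mu\,\omega\cdot\pa_\theta$. As in Step 1, inverting it leaves a residual that is smaller by a factor $\Lambda$. After $K$ corrections we have $\phi_s=O(\eta/\mu)$ with residual $O(\lambda^{-20})$.

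Put $\Psi_s=\Phi_s+\phi_s^\sharp$. Then $\pa\phi_s^\sharp=O(\sigma\eta/\mu)=O(\gamma)$, and
\[
(J+y)\cdot\pa\Psi_s=bD\Phi_s+(J\cdot\cD\phi_s+Y\cdot\pa\Phi_s)^\sharp+(y-Y^\sharp)\cdot\pa\Phi_s+y\cdot\pa\phi_s^\sharp=O(\gamma\eta).\qedhere
\]
\end{proof}

\subsection{The definition of the perturbation}
For $I=(s,\zeta)$ put
\[
\bJ=J+y,\qquad \psi_I=\zeta\cdot\Psi_s,\qquad \bar\xi_I=\pa\psi_I\times g\bJ,\qquad \bar a_I=a_IG_I^\sharp .
\]
The amplitudes $\bar a_I$ have disjoint supports, and $|\nabla\psi_I|\ge\frac12$. By \eqref{par} and \eqref{osc1}, we have in $\cX_2$
\begin{equation}\label{slow}
\bar a_I=O(\delta^{1/2}),\quad \pa\bJ=O(\mu),\quad \pa\psi_I=O(1),\quad \bJ\cdot\pa\psi_I=O(\gamma\eta),\quad \bar\xi_I-\xi_I=O(\gamma).
\end{equation}
Also $D\psi_I=b^{-1}(\bJ-y)\cdot\pa\psi_I=O(\eta)$ and $\kappa\eta\le\tilde\nu$. Hence the sines and cosines of $\kappa\psi_I$ and $2\kappa\psi_I$ are $O(1)$ in $\cX_3$, by Lemma \ref{lm:rules}(b). They are periodic in $x'$ because $\kappa\zeta\in\Z^2$. From now on, derivatives of the quantities in \eqref{slow} are estimated in $\cX_2$, and all conclusions are stated in $\cX_3$.

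The shear waves are given by the potential
\[
\cA=h\,g\bJ,\qquad h=\kappa^{-1}\sum_I\bar a_I\sin(\kappa\psi_I).
\]
Since $\sigma\lesssim\gamma\kappa$, we obtain
\begin{equation}\label{z}
z:=\curl\cA=z_p+O(\gamma\delta^{1/2}),\qquad z_p=\sum_I\bar a_I\cos(\kappa\psi_I)\bar\xi_I .
\end{equation}

The stress $T(z_p)$ contains an oscillating multiple of $g$, which we remove by adding a second harmonic. We need an elementary identity. For a vector field $F$, a number $k\neq0$, and $N=\pa\psi/|\pa\psi|^2$,
\begin{equation}\label{curl}
\curl\Big(\frac{\sin(k\psi)}{k}F\times N\Big)=\cos(k\psi)\big(F-(F\cdot\pa\psi)N\big)+\frac{\sin(k\psi)}{k}\curl(F\times N).
\end{equation}
Suppose that $F$ is supported in $\supp\chi_s$, and that $F=O(\delta)$ and $F\cdot\pa\psi_I=O(\gamma\delta)$ in $\cX_2$. Then \eqref{curl} gives
\begin{equation}\label{curl2}
F\cos(2\kappa\psi_I)=\text{a divergence-free field}+O(\gamma\delta).
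\end{equation}

The quantity $\langle\bJ,\bJ\rangle$ is bounded away from zero, so we may set
\[
\vartheta_I=-\frac{\bar a_I^2\langle\bar\xi_I,\bar\xi_I\rangle}{4\langle\bJ,\bJ\rangle}=O(\delta).
\]
By \eqref{slow} and \eqref{curl2}, there is a divergence-free field $z_2$ such that
\begin{equation}\label{z2}
z_2=z_{2,p}+O(\gamma\delta),\qquad z_{2,p}=\sum_I\vartheta_I\cos(2\kappa\psi_I)\bJ .
\end{equation}
The new field is
\[
J_{q+1}=J+y_0+y+z+z_2 .
\]
It is divergence free, and $J_{q+1}-J=O(\delta^{1/2})$ in $\cX_3$.

\section{Definition of the new errors}\label{sec:errors}

The choice of $\vartheta_I$ cancels the multiples of $g$ in the matrix
\[
M_I:=\tfrac12\bar a_I^2T(\bar\xi_I)+\vartheta_IT'(\bJ)\bJ=\tfrac12\bar a_I^2\,\bar\xi_I\otimes\bar\xi_I+2\vartheta_I\bJ\otimes\bJ .
\]
Since the supports of the $\bar a_I$ are disjoint, we have
\[
T(z_p)=\sum_I\tfrac12\bar a_I^2T(\bar\xi_I)\big(1+\cos(2\kappa\psi_I)\big).
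\]
By \eqref{weights}, we also have $\sum_I\frac12\bar a_I^2T(\xi_I)=Q_v(\rho\Id+S)+V^\sharp$. Expanding the quadratic map $T$ therefore gives
\begin{equation}\label{split}
T(J_{q+1})=\big[T(J)+T'(J)y_0+Q_v(\rho\Id+S)\big]+R_N+R_T+R_O+R_C,
\end{equation}
where
\begin{align*}
R_N&=T'(J)y+V^\sharp,\qquad R_T=T'(\bJ)z,\qquad R_O=\sum_IM_I\cos(2\kappa\psi_I),\\
R_C&=T(y)+T'(y)y_0+\big(T(z+z_2+y_0)-T(z_p)\big)\\
&\qquad+\sum_I\tfrac12\bar a_I^2\big(T(\bar\xi_I)-T(\xi_I)\big)+T'(\bJ)(z_2-z_{2,p}).
\end{align*}
By \eqref{ell}, the bracket in \eqref{split} is $\simeq0$. The spatial average of its $00$ entry is $\frac12+(\delta_1-\delta_{q+2})e_q$.

\section{Estimates on the Reynolds stress and the energy}\label{sec:est}

\begin{pp}\label{prop:err}
There is a smooth $R_{q+1}$ with $T(J_{q+1})\simeq R_{q+1}$ such that, in $\cX_3$,
\[
R_{q+1}=O(\gamma\delta),\qquad \Pi T^{00}(J_{q+1})=\tfrac12+(\delta_1-\delta_{q+2})e_q+O(\Lambda\gamma\delta).
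\]
\end{pp}

It suffices to prove two facts about each of the last four terms in \eqref{split}. The term is $\simeq$ to a matrix of size $O(\gamma\delta)$, and the spatial average of its $00$ entry is $O(\Lambda\gamma\delta)$. Recall that $\Pi$ and $H$ lose at most a factor $\Lambda$.

\subsection{Newton and corrector errors}
By \eqref{osc2}, we may replace the columns $R_N^i$ by $H\Div R_N^i=O(\lambda^{-9})$. Also $\Pi R_N^{00}=O(\lambda^{-10})$. Both bounds are sufficient, since $\gamma\delta\ge\lambda^{-2}$.

By \eqref{slow}, \eqref{z} and \eqref{z2}, the five terms of $R_C$ have sizes
\[
\eta^2,\qquad \eta\delta,\qquad \delta^{1/2}(\gamma\delta^{1/2}+\delta),\qquad \gamma\delta,\qquad \gamma\delta .
\]
So $R_C=O(\gamma\delta)$ by \eqref{par}, which gives both facts.

\subsection{Transport error}
We have $h=O(\delta^{1/2}/\kappa)$. Also $\bJ\cdot\pa\bar a_I=bD\bar a_I+y\cdot\pa\bar a_I=O(\mu\delta^{1/2})$. Since $\mu\delta^{1/2}/\kappa=\delta\mu/\tilde\nu\lesssim\gamma\delta$, the estimates \eqref{slow} give
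\begin{equation}\label{h}
h\,\pa\bJ=O(\gamma\delta),\qquad \bJ\cdot\pa h=O\big(\mu\delta^{1/2}/\kappa+\delta^{1/2}\gamma\eta\big)=O(\gamma\delta).
\end{equation}
Put $F=\bJ\cdot\pa\cA+\sum_{c=0}^2\cA^c\pa\bJ^c$. Then $F=O(\gamma\delta)$ by \eqref{h}, and $z\times\bJ=F-\pa(\cA\cdot\bJ)$. As $z$ and $\bJ$ are divergence free,
\[
\bJ\cdot\pa z-z\cdot\pa\bJ=\curl(z\times\bJ)=\curl F .
\]
Furthermore,
\[
z\cdot\pa\bJ^i=\Div(\cA\times\pa\bJ^i),\qquad \langle\bJ,z\rangle=h\,g\bJ\cdot\curl(g\bJ).
\]
Inserting these identities in \eqref{lin}, we get for $i=1,2$
\[
\Div R_T^i=\Div\big(F\times\be_i+2\cA\times\pa\bJ^i-\langle\bJ,z\rangle\be_i\big).
\]
The field in parentheses is $O(\gamma\delta)$ by \eqref{h}.

For the energy, we compute
\[
R_T^{00}=\bJ\cdot z=\Div(\cA\times\bJ)+\cA\cdot\curl\bJ .
\]
The spatial parts of $\cA$ and $\bJ$ are parallel, so the time component of $\cA\times\bJ$ vanishes. Hence $\Pi R_T^{00}=\Pi(\cA\cdot\curl\bJ)=O(\Lambda\gamma\delta)$.

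\subsection{Oscillation error}
We have $\bar\xi_I\cdot\pa\psi_I=0$ and $\bJ\cdot\pa\psi_I=O(\gamma\eta)$. So \eqref{curl2} applies to every column of $M_I$, and this proves the first fact. Integration by parts in $x'$ gives
\[
\Pi R_O^{00}=-\frac1{2\kappa}\sum_I\Pi\Big(\sin(2\kappa\psi_I)\,\nabla\cdot\frac{M_I^{00}\nabla\psi_I}{|\nabla\psi_I|^2}\Big)=O(\Lambda\delta\sigma/\kappa)=O(\Lambda\gamma\delta).
\]
This completes the proof of Proposition \ref{prop:err}. \qed

\section{Proof of the inductive proposition}\label{sec:close}

The bound $J_{q+1}-J=O(\delta^{1/2})$ in $\cX_3$ gives \eqref{increment}. It also gives $\sup|J_{q+1}-J_*|\le\frac12$ and $\pa J_{q+1}=O(\tilde\nu)$. For $v_{q+1}=m_{q+1}/b_{q+1}$, it gives $v_{q+1}-v=O(\delta^{1/2})$. Now
\[
\tilde\nu^{-1}D_{q+1}=\tilde\nu^{-1}D+\delta^{-1/2}(v_{q+1}-v)\cdot\kappa^{-1}\nabla .
\]
By Lemma \ref{lm:rules}(c), every estimate in $\cX_3$ therefore holds in $\cX(D_{q+1},\kappa,\tilde\nu)$.

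Since $\lambda_{q+1}\ge\Lambda\kappa/2$ and $\nu_{q+1}\ge\Lambda\tilde\nu/2$, each letter at level $q+1$ gains a further factor $2/\Lambda$. Summing a geometric series, we obtain
\begin{equation}\label{reset}
f=O(A)\text{ in }\cX_3\quad\Longrightarrow\quad\|f\|_{(q+1)}\le\sup|f|+CA/\Lambda .
\end{equation}
Thus $\|J_{q+1}-J_*\|_{(q+1)}\le\frac12+C/\Lambda$ and $\|\pa J_{q+1}\|_{(q+1)}\le C\nu_{q+1}/\Lambda$. This is \eqref{I1} at level $q+1$.

Because $e$ is smooth,
\[
\|e_{q+1}-e_q\|_{(q+1)}\le3\sum_{|n|>\nu}|\hat e_n|\le C\lambda^{-2}\le C\gamma\delta .
\]
By Proposition \ref{prop:err}, \eqref{reset} and \eqref{par}, both left sides in \eqref{I2} at level $q+1$ are at most
\[
C\Lambda\gamma\delta=C\Lambda^{-3}\delta_{q+2}\le\delta_{q+2}/\Lambda_{q+1}.
\]
This proves Proposition \ref{prop:main}. \qed

\section{Proof of the theorems}\label{sec:thms}

\subsection{Proof of Theorem \ref{thm1}}
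In this subsection $\nabla$ acts in all three space variables. We adapt the commutator argument of \cite{CET94}. An extra term appears because mollification does not preserve degeneracy.

Let $(E_\ell,B_\ell)$ be a space-time mollification at scale $\ell$. On a fixed compact set, $|B_\ell|$ is bounded below for small $\ell$. Put
\[
j=\nabla\times B_\ell-\pa_tE_\ell,\qquad f=(\nabla\cdot E_\ell)E_\ell+j\times B_\ell,\qquad u=\frac{E_\ell\times B_\ell}{|B_\ell|^2}.
\]
The mollified fields satisfy the first line of \eqref{FFE}. Therefore
\[
\pa_t(E_\ell\times B_\ell)+\nabla\cdot\Sigma(E_\ell,B_\ell)=-f,\qquad
\pa_t\frac{|E_\ell|^2+|B_\ell|^2}{2}+\nabla\cdot(E_\ell\times B_\ell)=-j\cdot E_\ell .
\]
Since $u\cdot f=j\cdot(B_\ell\times u)$, we also have
\[
j\cdot E_\ell=u\cdot f+\frac{(j\cdot B_\ell)(E_\ell\cdot B_\ell)}{|B_\ell|^2}.
\]
For $C^\beta$ functions one has $|(a\tilde a)_\ell-a_\ell\tilde a_\ell|\le C\ell^{2\beta}$. By \eqref{FFE}, it follows that $|E_\ell\cdot B_\ell|\le C\ell^{2\beta}$, and that $f$ is the space-time divergence of a tensor bounded by $C\ell^{2\beta}$. The current $j$ and the first derivatives of $u$ are bounded by $C\ell^{\beta-1}$.

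For a test function $\varphi$, one integration by parts now gives $|\int\varphi\,j\cdot E_\ell|\le C_\varphi\ell^{3\beta-1}$. Letting $\ell\to0$ proves \eqref{Poynting}. \qed

\subsection{Proof of Theorem \ref{thm2}}
Write $\beta'$ for the exponent in the statement, and fix $\beta\in(\max\{\beta',\frac14\},\frac13)$. Choose $\lambda_0$ so that $\delta_1=\bar\delta$. Then $\lambda_0\to\infty$ as $\bar\delta\to0$. The starting pair $(J_0,R_0)=(J_*,0)$ satisfies \eqref{I1} and \eqref{I2}, with all left sides equal to zero.

By interpolation, \eqref{increment} gives $\|J_{q+1}-J_q\|_{C^{a}}\le CM\lambda_{q+1}^{a-\beta}$ for $0<a<\beta$. The sum of these bounds over $q$ tends to zero as $\lambda_0\to\infty$. Taking $a=\alpha$, we see that the condition $\|J_q-J_*\|_{C^\alpha}\le\varepsilon_0$ persists. So Proposition \ref{prop:main} applies at every step.

Taking $a=\beta'$, we see that $J_q$ converges in $C^{\beta'}$ to a field $J$, and that $\|J-J_*\|_{C^{\beta'}}\to0$ as $\bar\delta\to0$. In particular $|m|<b$. Passing to the limit with \eqref{I2} gives
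\[
\Div J=0,\qquad T(J)\simeq0,\qquad \Pi T^{00}(J)=\tfrac12+\bar\delta e .
\]
The fields \eqref{ansatz} have the required properties. \qed

\subsection{Proof of Theorem \ref{thm3}}
Here we use light waves in place of shear waves. Like the Beltrami waves of \cite{DS13}, they can be superposed, because their leading interactions are divergence free. We work with planar fields on $[-1,1]\times\T^2$ and with the alphabets $\mathcal Y_\ell=\{\ell^{-1}\pa_t,\ell^{-1}\pa_1,\ell^{-1}\pa_2\}$, $\ell\ge1$. The divergence of a matrix now refers to all three columns.

\emph{Parameters.} Write $\beta'$ for the exponent in the statement. Fix $\beta\in(\beta',3-2\sqrt2)$ and $p=1+1/\sqrt2$. Define $\lambda_q,\delta_q,\Lambda_q$ and $\lambda,\delta,\Lambda,\kappa$ by the same formulas as before, with a new small $\varepsilon>0$. We have
\[
\frac{p-1}{p(2p-1)}=\frac{2p-3}{2p(p-1)}=3-2\sqrt2 .
\]
Hence both $1-p-\beta p$ and $3-2p-2\beta p$ are smaller than $-2\beta p^2$. So we can choose $\varepsilon$ such that, for large $\lambda_0$,
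\begin{equation}\label{par2}
\frac{\delta^{1/2}\lambda}{\kappa}+\frac{\delta\lambda^3}{\kappa^2}\le\frac{\delta_{q+2}}{\Lambda^3},\qquad
\lambda^{3/2}\le\kappa\le\lambda^2,\qquad \delta_{q+2}\le\frac{\delta}{\Lambda^3}.
\end{equation}

\emph{Inverse divergence.} Let $\mathbb S$ be the space of symmetric $3\times3$ matrices $S$ with $\operatorname{tr}(gS)=0$. It has the basis $k_j\otimes k_j$, where $k_1,\dots,k_5$ are the null vectors
\[
(1,1,0),\quad(1,-1,0),\quad(1,0,1),\quad(1,0,-1),\quad(5,3,4).
\]
Write a vector field as $f=\sum_{j\le3}f_jk_j$. Solve $k_j\cdot\pa h_j=f_j$ with $h_j=0$ at $t=-1$, and set $\cR f=\sum_{j\le3}h_jk_j\otimes k_j$. Then $\cR f$ takes values in $\mathbb S$, and $\Div\cR f=f$.

The operator $\cR$ preserves $O(A)$ in every $\mathcal Y_\ell$. Indeed, spatial derivatives commute with the integration, while $k_j\cdot\pa$ undoes it, and Lemma \ref{lm:rules}(c) then applies.

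For $\xi\ne0$, the map $S\mapsto S\xi$ from $\mathbb S$ to $\R^3$ is onto. To see this, take any symmetric preimage and correct its trace by a multiple of $w\otimes w$, where $w\cdot\xi=0$ and $\langle w,w\rangle>0$. Let $S_\xi$ be a linear right inverse. Then
\[
fe^{i\kappa\xi\cdot x}=\Div\frac{S_\xi(f)e^{i\kappa\xi\cdot x}}{i\kappa}-\frac{\Div S_\xi(f)}{i\kappa}e^{i\kappa\xi\cdot x}.
\]
Let $f=O(A)$ in $\mathcal Y_\lambda$, and fix $\xi\in\Z^3\setminus\{0\}$. Use this identity four times and apply $\cR$ to the remainder. Since $(\lambda/\kappa)^4\le1/\kappa$, we obtain
\begin{equation}\label{antidiv}
fe^{i\kappa\xi\cdot x}=\Div S,\qquad S=O(A/\kappa)\text{ in }\mathcal Y_\kappa,
\end{equation}
with $S$ taking values in the complexification of $\mathbb S$.

\emph{The inductive step.} Suppose that $\Div J_q=0$ and
\[
\Div T(J_q)=-d\,\be_0+\Div R_q,
\]
where $R_q$ takes values in $\mathbb S$. Suppose also that $\sup|J_q-J_*|\le\frac14$ and that, in $\mathcal Y_{\lambda_q}$,
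\begin{equation}\label{I3}
\|J_q-J_*\|_1\le1,\qquad \|R_q\|_1\le\delta_{q+1}/\Lambda_q .
\end{equation}
Write $R_q=\sum_jr_jk_j\otimes k_j$, and set $a_j=(2\delta-2r_j)^{1/2}=O(\delta^{1/2})$. Apply \eqref{curl} with $F=a_jk_j$ and $\psi=\psi_j:=\langle k_j,x\rangle$, for which $F\cdot\pa\psi=0$. This gives a field
\[
z=\sum_j\big(a_jk_j\cos(\kappa\psi_j)+w_j\sin(\kappa\psi_j)\big),\qquad w_j=O(\delta^{1/2}\lambda/\kappa)\text{ in }\mathcal Y_\lambda,
\]
which is the curl of a field bounded by $C\delta^{1/2}/\kappa$. Put $J_{q+1}=J_q+z$. Since $T(k_j)=k_j\otimes k_j$,
\[
T(J_{q+1})=T(J_q)-R_q+\delta\sum_jk_j\otimes k_j+\frac12\sum_jT(w_j)+\sum_\xi M_\xi e^{i\kappa\xi\cdot x}.
\]
Here $\xi$ runs over the nonzero vectors among $\pm gk_j$ and $\pm gk_j\pm gk_l$, and $M_\xi=O(\delta^{1/2})$ in $\mathcal Y_\lambda$.

Because the $k_j$ are null, direct computation gives
\[
(T'(J_q)k_j)\,gk_j=0,\qquad (T'(k_j)k_l)\,g(k_j\pm k_l)=0 .
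\]
So every nonvanishing term of $M_\xi\xi$ contains some $w_j$. Hence $\Div M_\xi+i\kappa M_\xi\xi=O(\delta^{1/2}\lambda)$ in $\mathcal Y_\lambda$.

We apply \eqref{antidiv} to the divergence of each oscillating term, and we apply $\cR$ to $\frac12\sum_j\Div T(w_j)$. Taking real parts and using \eqref{par2}, we get an $\mathbb S$-valued error
\[
R_{q+1}=O\big(\delta^{1/2}\lambda/\kappa+\delta\lambda^3/\kappa^2\big)=O(\delta_{q+2}/\Lambda^3)\quad\text{in }\mathcal Y_\kappa .
\]
Also $z=O(\delta^{1/2})$ in $\mathcal Y_\kappa$. As in \eqref{reset}, these bounds imply \eqref{I3} at level $q+1$, and they imply \eqref{increment}.

\emph{Starting tuple and conclusion.} Fix a nonzero Gevrey function $\varphi(t)$ supported in $(0,1)$, and let $d_0=\delta_1/\Lambda_0^2$. For $d,s\in[0,d_0]$ take
\[
J_0=(1,s\varphi(t),0),\qquad R_0=\cR\big(\Div T(J_0)+d\,\be_0\big).
\]
Both $J_0-J_*$ and $R_0$ are $O(d_0)$ in $\mathcal Y_1$. So \eqref{I3} holds for large $\lambda_0$. Summing \eqref{increment}, we see that $\sup|J_q-J_*|\le\frac14$ persists, and that $J_q$ converges in $C^{\beta'}$, uniformly in $s$. The limit $J^{(s)}$ satisfies $\Div J^{(s)}=0$ and $\Div T(J^{(s)})=-d\,\be_0$.

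Every operation above is either local or an integration forward in time. Hence $J^{(s)}$ is independent of $s$ for $t\le0$. Each $J_q$ depends continuously on $s$, so the function
\[
\mathcal I(s)=\int\varphi\,m_1^{(s)}\,dx
\]
is continuous. Each increment $J_{q+1}-J_q$ is the curl of a field bounded by $C\delta_{q+2}$. Integrating by parts, we find
\[
\Big|\mathcal I(s)-s\int\varphi^2\,dx\Big|\le C\delta_2\le Cd_0/\Lambda_0 .
\]
For large $\lambda_0$ this gives $\mathcal I(0)\ne\mathcal I(d_0)$. So $\mathcal I$ takes infinitely many values, and infinitely many of the solutions are distinct. \qed

\appendix
\section{Some technical lemmas}

\begin{proof}[Proof of Lemma \ref{lm:rules}]
(a) By the Leibniz rule, $X_w(ff')$ is the sum of $X_{w'}f\,X_{w''}f'$ over all splittings of $w$ into two complementary subwords. Since
\[
\binom Nn(N!)^{-2}\le(n!)^{-2}((N-n)!)^{-2},
\]
the norm $\|\cdot\|_r$ is submultiplicative. The claim about $Xf$ follows from $(N+1)^2\le4^N$.

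(b) Let $a_n=\max_{|w|=n}\sup|X_wf|$ and $\varrho=\sum_{n\ge1}r^na_n/(n!)^2$. By hypothesis, $\varrho\le Cr$ for small $r$. The chain rule writes $X_wF(f)$ as a sum, over the partitions of $w$ into $k$ nonempty subwords, of the terms $F^{(k)}(f)[X_{w_1}f,\dots,X_{w_k}f]$. There are $N!/(n_1!\cdots n_k!)$ ordered partitions with sizes $n_1,\dots,n_k$, and this number is at least $k!$. Therefore
\[
\|F(f)\|_r\le\sum_{k\ge0}C^{k+1}\sum_{n_1,\dots,n_k\ge1}\frac{k!\,n_1!\cdots n_k!}{(n_1+\dots+n_k)!}\prod_i\frac{r^{n_i}a_{n_i}}{(n_i!)^2}\le C\sum_{k\ge0}(C\varrho)^k .
\]
This is bounded for small $r$.

(c) Expand a word of length $N$ in the new letters, working outwards from $f$. There are at most $C^N$ choices of old letters, and we fix one. The $i$-th letter differentiates one of $i$ factors, namely $f$ or one of the $i-1$ coefficients already present. It then introduces a new coefficient.

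If the factors in a final term carry $n_0,\dots,n_N$ derivatives, then $\sum n_l=N$. That term is bounded by
\[
C^{N+1}A\prod(n_l!)^2\le C^{N+1}A\,N!\prod n_l! .
\]
At the $i$-th stage, the sum of $\prod n_l!$ over all terms is multiplied by $\sum_l(n_l+1)=2i-1$. So this sum ends at $\prod_{i\le N}(2i-1)\le2^NN!$, which proves the claim.

(d) The letters $\pa_{\theta_s}$ commute with the others. For a word $w$ of length $N$ in the original letters, integration by parts in $\theta$ gives
\[
|n|^L|X_wf_n|\le C^{N+L+1}((N+L)!)^2A\qquad\text{for all }L\ge0 .
\]
By the Leibniz rule, the same bound holds for $|n|^{-c}a_nf_n$ with a larger constant. To estimate $L'$ derivatives in $\theta$, take $L=L'+c+3$ and sum over $n$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lm:op}]
The algebra property follows as in (a). The space is complete because the alphabet contains all coordinate derivatives. The bound on $|f|_r$ follows by applying
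\[
\|f\|_{C^\alpha}\le C\bar\lambda^\alpha\big(\sup|f|+\bar\lambda^{-1}\sup|\pa f|\big)
\]
to each $X_wf$.

The operators $P,H,\Pi,\Pi_0$ are bounded on $C^\alpha(\M)$, the first two by the Schauder estimates. All four commute with coordinate derivatives. We compute their commutators with $D$.

Let $\mathsf v=(1,v)$ and $\mathsf d=\Div\mathsf v$. For a vector field $Y$, define
\[
M_1Y=\sum_cY^c\pa\mathsf v^c,\qquad M_2Y=\mathsf d\,Y-Y\cdot\pa\mathsf v .
\]
Then $\pa Df=(D+M_1)\pa f$ and $\Div(D+M_2)Y=(D+\mathsf d)\Div Y$. Thus $D+M_1$ preserves gradients and $D+M_2$ preserves divergence-free fields. These identities, together with integration by parts for the averages, yield
\begin{align*}
[D,P]&=-(1-P)M_1P+PM_2(1-P),& [D,\Pi]&=\Pi\,\mathsf d,\\
[D,H]&=-(1-P)M_1H-PM_2H+H\mathsf d\,(1-\Pi_0),& [D,\Pi_0]&=\Pi_0\,\mathsf d .
\end{align*}
Every term on the right contains one multiplication by entries of $\pa v$ and at most two of the four operators.

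Let $k_N$ be the largest norm on $C^\alpha$ of an $N$-fold commutator of letters with one of the four operators. Put $s_N=\sum_{n\le N}r^nk_n/(n!)^2$. Commutation with a letter obeys the Leibniz rule, and it acts on a multiplication operator by differentiating the multiplier. So the formulas above give
\[
s_{N+1}\le k_0+Cr(1+s_N)^2\,|\bar\nu^{-1}\pa v|_r .
\]
By hypothesis, the last factor is bounded for small $r$. Hence there is a constant $r_0$ such that, by induction, $s_N\le k_0+1$ for all $N$ and all $r\le r_0$.

Finally, let $\mathcal K$ be one of the four operators. Then $X_w\mathcal Kf$ is the sum, over the splittings of $w$, of the iterated commutator of $\mathcal K$ along $w'$ applied to $X_{w''}f$. As in (a), we conclude that $|\mathcal Kf|_r\le(k_0+1)|f|_r$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BZ77} R. D. Blandford and R. L. Znajek. Electromagnetic extraction of energy from Kerr black holes. \emph{Mon. Not. R. Astron. Soc.}, 179:433--456, 1977.
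\bibitem{BDSV19} T. Buckmaster, C. De Lellis, L. Sz\'ekelyhidi, Jr., and V. Vicol. Onsager's conjecture for admissible weak solutions. \emph{Comm. Pure Appl. Math.}, 72:229--274, 2019.
\bibitem{BMNV} T. Buckmaster, N. Masmoudi, M. Novack, and V. Vicol. Non-conservative $H^{\frac12-}$ weak solutions of the incompressible 3D Euler equations. arXiv:2101.09278, 2021.
\bibitem{CR16} F. Carrasco and O. Reula. Covariant hyperbolization of force-free electrodynamics. arXiv:1602.01853, 2016.
\bibitem{CL22} A. Cheskidov and X. Luo. Sharp nonuniqueness for the Navier--Stokes equations. \emph{Invent. Math.}, 229:987--1054, 2022.
\bibitem{CET94} P. Constantin, W. E, and E. S. Titi. Onsager's conjecture on the energy conservation for solutions of Euler's equation. \emph{Comm. Math. Phys.}, 165:207--209, 1994.
\bibitem{DK22} C. De Lellis and H. Kwon. On nonuniqueness of H\"older continuous globally dissipative Euler flows. \emph{Anal. PDE}, 15:2003--2059, 2022.
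\bibitem{DS13} C. De Lellis and L. Sz\'ekelyhidi, Jr. Dissipative continuous Euler flows. \emph{Invent. Math.}, 193:377--407, 2013.
\bibitem{DLY25} L. Du, X. Li, and W. Ye. Dissipative solutions for 2D Onsager's conjecture. arXiv:2506.15396, 2025.
\bibitem{GS26} M. Giardi and L. Sz\'ekelyhidi, Jr. Onsager's conjecture for ideal magnetohydrodynamics. arXiv:2609.19506, 2026.
\bibitem{GK22} V. Giri and H. Kwon. On non-uniqueness of continuous entropy solutions to the isentropic compressible Euler equations. \emph{Arch. Ration. Mech. Anal.}, 245:1213--1283, 2022.
\bibitem{GR24} V. Giri and R.-O. Radu. The Onsager conjecture in 2D: a Newton--Nash iteration. \emph{Invent. Math.}, 238:691--768, 2024.
\bibitem{GJ14} S. E. Gralla and T. Jacobson. Spacetime approach to force-free magnetospheres. arXiv:1401.6159, 2014.
\bibitem{Ise18} P. Isett. A proof of Onsager's conjecture. \emph{Ann. of Math.}, 188:871--963, 2018.
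\bibitem{Kom02} S. S. Komissarov. On the properties of time-dependent, force-free, degenerate electrodynamics. arXiv:astro-ph/0202447, 2002.
\bibitem{LZB19} X. Li, J. Zrake, and A. M. Beloborodov. Dissipation of Alfv\'en waves in relativistic magnetospheres of magnetars. arXiv:1810.10493, 2018.
\bibitem{MQ23} S. Mao and P. Qu. Non-uniqueness for the compressible Euler--Maxwell equations. arXiv preprint, 2023.
\bibitem{MQ26} S. Mao and P. Qu. An Onsager-type theorem for the compressible Euler equations. arXiv:2610.41499, 2026.
\bibitem{McK06} J. C. McKinney. General relativistic force-free electrodynamics: a new code and applications to black hole magnetospheres. arXiv:astro-ph/0601410, 2006.
\bibitem{MNY25} C. Miao, Y. Nie, and W. Ye. On Onsager-type conjecture for the Els\"asser energies of the ideal MHD equations. arXiv:2504.06071, 2025.
\bibitem{Ons49} L. Onsager. Statistical hydrodynamics. \emph{Nuovo Cimento}, 6 (Suppl. 2):279--287, 1949.
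\bibitem{PM13} H. P. Pfeiffer and A. I. MacFadyen. Hyperbolicity of force-free electrodynamics. arXiv:1307.7782, 2013.
\bibitem{TB98} C. Thompson and O. Blaes. Magnetohydrodynamics in the extreme relativistic limit. \emph{Phys. Rev. D}, 57:3219--3234, 1998.
\bibitem{ZE16} J. Zrake and W. E. East. Freely decaying turbulence in force-free electrodynamics. arXiv:1509.00461, 2015.
\end{thebibliography}

\end{document}
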